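\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\La}{L^{(alg)}}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Zhai's non-vanishing theorems]{A short proof of Zhai's non-vanishing theorems for quadratic twists of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhai's theorems on the $2$-adic valuation of the central $L$-value of quadratic twists of an elliptic curve over $\BQ$. The proof compares two sums of periods term by term modulo $2$, and needs no induction on the number of primes in the twist.
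\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an optimal elliptic curve $E$ over $\BQ$, of conductor $C$ and minimal discriminant $\Delta$, and write $L(E,s)=\sum a_nn^{-s}$ for its complex $L$-series. By the modularity theorem \cite{BCDT}, the series $f(z)=\sum a_ne^{2\pi inz}$ is a newform of weight $2$ for $\Gamma_0(C)$, and the modular parametrization $\phi\colon X_0(C)\to E$ satisfies
$$
\phi^*\omega=\nu\cdot 2\pi i f(z)\,dz,
$$
where $\omega$ is a N\'eron differential on $E$. The number $\nu$ is the Manin constant, and it is a non-zero integer \cite{Edixhoven}. (A recent preprint of Chi, Liu and Nie \cite{CLN} proves that $\nu=\pm1$, which makes the hypothesis on $\nu$ in the statements below automatic. We do not use this.)

The letter $M$ will always stand for a square-free integer, of either sign, such that
$$
M\neq 1,\qquad M\equiv 1 \bmod 4,\qquad (M,C)=1.
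$$
We put $m=|M|$, and denote by $E^{(M)}$ the twist of $E$ by $\BQ(\sqrt M)/\BQ$. For any elliptic curve $A$ over $\BQ$, let $\fL_A$ be the period lattice of a N\'eron differential, let $\Omega_A^+$ be the positive generator of $\fL_A\cap\BR$, and set
$$
\La(A,1)=L(A,1)/\Omega_A^+.
$$
We normalize $\ord_2$ by $\ord_2(2)=1$ and $\ord_2(0)=\infty$. For a prime $q\nmid C$, let $N_q=q+1-a_q$ be the number of points of $E$ modulo $q$. When $E[2](\BQ)=0$, let $F$ be the cubic field generated by a root of the $2$-division polynomial of $E$.

Our purpose is to give a short proof of the main theorem of Zhai's paper \cite[Theorem 1.1]{Zhai}, and of its companion for positive discriminant \cite[Theorem 1.3]{Zhai}.

\begin{thm}[Zhai]\label{neg}
Suppose that $\nu$ is odd, $\Delta<0$, $E[2](\BQ)=0$ and $\ord_2(\La(E,1))=0$. If every prime factor of $M$ is inert in $F$, then
$$
\ord_2(\La(E^{(M)},1))=0.
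$$
In particular $L(E^{(M)},1)\neq0$, and the groups $E^{(M)}(\BQ)$ and $\Sha(E^{(M)})$ are finite.
\end{thm}

\begin{thm}[Zhai]\label{pos}
Suppose that $\nu$ is odd, $\Delta>0$, $E[2](\BQ)=0$ and $\ord_2(\La(E,1))=1$. If $M>0$ and every prime factor of $M$ is inert in $F$, then
$$
\ord_2(\La(E^{(M)},1))=1.
$$
In particular $L(E^{(M)},1)\neq0$, and the groups $E^{(M)}(\BQ)$ and $\Sha(E^{(M)})$ are finite.
\end{thm}

As in \cite{Zhai}, the finiteness assertions come from Kolyvagin's theorem \cite{Kolyvagin}: if $A/\BQ$ is an elliptic curve with $L(A,1)\neq0$, then $A(\BQ)$ and $\Sha(A)$ are finite. The valuations will be read off from the following congruence, which needs no hypothesis on $\nu$, on $E[2]$, or on how the primes dividing $M$ split. Write $\sigma(m)$ for the sum of the positive divisors of $m$.

\begin{thm}\label{cong}
Put $\alpha_m=\nu\,(a_m-\sigma(m))\,\La(E,1)$ and $\beta_M=\nu\,\La(E^{(M)},1)$.
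\begin{enumerate}
\item[(i)] The numbers $\alpha_m$ and $\beta_M$ are integers, and $\alpha_m\equiv\beta_M \bmod 2$.
\item[(ii)] If $\Delta>0$, both are even. If moreover $M>0$, then $\alpha_m\equiv\beta_M\bmod 4$.
\end{enumerate}
\end{thm}

For example, the curve $X_0(11)$ has $\nu=\pm1$, $\La(E,1)=\frac15$, $a_3=-1$ and $a_5=1$. Thus $\alpha_{15}=\mp5$, and $\La(E^{(-15)},1)$ is an odd integer.

The proof rests on two observations. First, the classical formulae of Manin and Birch express the untwisted and the twisted $L$-value as sums of the same $m$ periods, indexed by $k$ modulo $m$. The $k$-th coefficient is the number of divisors of $(k,m)$ in the one sum, and the Jacobi symbol $\left(\frac km\right)$ in the other. These two integers have the same parity, so the sums agree modulo $2\fL_E$. Secondly, a real period is an even multiple of the least one exactly when it lies in twice the period lattice. The latter condition is preserved by the scaling which carries $\fL_E$ to $\fL_{E^{(M)}}$, whether the scaling factor is real or imaginary.

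We now indicate what is owed to earlier work. The plan of comparing the two formulae modulo $2$ is that of \cite{Zhai}. There the comparison passes through auxiliary sums over the units modulo each divisor of $m$, whose valuations are found by induction on the number of prime factors, and it ends with a computation in a lattice basis for each sign of $M$. Another route is to apply the Hecke operators $T_q$ one prime at a time, obtaining a recursion for these auxiliary sums. Fearnley, Kisilevsky and Kuwata \cite[\S3]{FKK} had done this for characters of odd prime order, and Adachi, Nomoto and Shii \cite{ANS} combine the recursion with Zhao's induction method to generalize Theorem \ref{neg}; see also Kriz and Nordentoft \cite{KN}. Closest to our argument is that of Angdinata \cite[Corollary 3.7 and the remark after it]{Angdinata}, who compares the two formulae directly for even characters. His congruence contains an error term, which he notes is zero when $m$ is an odd prime and even when $m$ is a product of two primes. Our first observation amounts to saying that it is even for every odd square-free $m$. With the two observations, the proof of Theorem \ref{neg} requires no auxiliary sums, no induction or recursion, no lattice basis, and no distinction between the signs of $M$.

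\medskip

The same congruence yields the general results of Zhai on curves with a rational point of order $2$, namely \cite[Theorems 1.5, 1.7, 1.8, 1.9]{Zhai}.

\begin{cor}[Zhai]\label{tors}
Suppose that $\nu$ is odd, $E[2](\BQ)\neq0$ and $L(E,1)\ne0$. For a prime $q\mid M$, put $e_q=\ord_2(N_q\La(E,1))$.
\begin{enumerate}
\item[(i)] If $\Delta<0$, $M=\pm q$ and $e_q=0$, then $\ord_2(\La(E^{(M)},1))=0$.
\item[(ii)] If $\Delta>0$, $M=q$ and $e_q=1$, then $\ord_2(\La(E^{(M)},1))=1$.
\item[(iii)] If $\Delta>0$, or if $e_q>0$ for some $q\mid M$, then $\ord_2(\La(E^{(M)},1))\geq1$.
\end{enumerate}
\end{cor}

For completeness, we also deduce \cite[Theorems 1.2, 1.4]{Zhai}. For this last step we follow Zhai in using a lemma of Mazur and Rubin, and claim nothing new.

\begin{cor}[Zhai]\label{bsd}
In the situation of Theorem \ref{neg} or Theorem \ref{pos}, suppose that every prime dividing $C$ splits in $\BQ(\sqrt M)$. If $E$ satisfies the $2$-part of the Birch and Swinnerton-Dyer conjecture, then so does $E^{(M)}$.
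\end{cor}

\section{Modular symbols}

The facts in this section are classical (see \cite{Manin} and \cite[Chapter 2]{Cremona}), and we prove them in the form that we need. For $x\in\BQ$, put
$$
I(x)=\int_{i\infty}^{x}\phi^*\omega=2\pi\nu\int_0^\infty f(x+iy)\,dy.
$$
The integral converges because $f$ is a cusp form, and the Mellin transform gives $I(0)=\nu L(E,1)$. For $0\leq k<m$, define the modular symbol
$$
\lambda_k=I(k/m)-I(0)=\int_0^{k/m}\phi^*\omega.
$$
Write $k/m=b/d$ in lowest terms. Since $(d,bC)=1$, some matrix in $\Gamma_0(C)$ has second column $\binom bd$, and it sends $0$ to $k/m$. A path from $0$ to $k/m$ therefore maps to a loop in $E(\BC)$, so that
\begin{equation}\label{period}
\lambda_k\in\fL_E.
\end{equation}

Let $\tau_k$ be the number of positive divisors of $(k,m)$. Let $\chi(k)=\left(\frac km\right)$ be the Jacobi symbol, which is the primitive character attached to $\BQ(\sqrt M)$. Its Gauss sum $\sum_{k \bmod m}\chi(k)e^{2\pi ik/m}$ has square $\chi(-1)m=M$, and we take this sum as our choice of $\sqrt M$.

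\begin{lem}[Manin, Birch]\label{formulae}
We have
\begin{align}
\nu\,(a_m-\sigma(m))\,L(E,1)&=\sum_{k=0}^{m-1}\tau_k\,\lambda_k,\label{manin}\\
\nu\,\sqrt M\,L(E^{(M)},1)&=\sum_{k=0}^{m-1}\chi(k)\,\lambda_k.\label{birch}
\end{align}
\end{lem}

\begin{proof}
The Hecke relation $T_mf=a_mf$ reads
$$
a_mf(z)=\sum_{ld=m}\ \sum_{b=0}^{d-1}\frac ld\, f\Bigl(\frac{lz+b}{d}\Bigr).
$$
Integrating along the imaginary axis gives $a_mI(0)=\sum_{ld=m}\sum_{b=0}^{d-1}I(lb/m)$. This sum has $\sigma(m)$ terms, and $I(k/m)$ occurs once for each $l$ dividing both $k$ and $m$. Subtracting $I(0)$ from every term gives \eqref{manin}.

Since $\chi$ is primitive, $\sum_k\chi(k)e^{2\pi ikn/m}=\chi(n)\sqrt M$ for all $n$, and so
$$
\sqrt M\sum_{n\geq1}\chi(n)a_ne^{2\pi inz}=\sum_{k=0}^{m-1}\chi(k)f\Bigl(z+\frac km\Bigr).
$$
As $(M,C)=1$, we have $L(E^{(M)},s)=\sum\chi(n)a_nn^{-s}$. The same integration thus gives $\nu\sqrt M L(E^{(M)},1)=\sum_k\chi(k)I(k/m)$, which is \eqref{birch} because $\sum_k\chi(k)=0$.
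\end{proof}

\section{Periods of twists and the proof of the non-vanishing theorems}

We need to know how the period lattice changes under twisting. This too is well known (compare \cite{Pal}), and it is used without proof in \cite{Zhai}. We include the verification.

\begin{lem}\label{lattice}
We have $\fL_E=\sqrt M\,\fL_{E^{(M)}}$.
\end{lem}

\begin{proof}
Let $y^2+h(x)y=g(x)$ be a global minimal equation for $E$, and put $H(X)=Mh(X/M)$ and $G(X)=M^3g(X/M)$. The substitution $X=Mx$, $2Y+H=M\sqrt M(2y+h)$ turns it into
$$
Y^2+HY=G+\tfrac{M-1}{4}H^2.
$$
This is an integral equation for $E^{(M)}$, with invariant differential $\pm\omega/\sqrt M$ and discriminant $M^6\Delta$, and it suffices to show that it is minimal. The minimal discriminant of $E^{(M)}$ is $M^6\Delta/u^{12}$ for some integer $u\geq1$. Twisting back in the same way, we get an integral equation for $E$ of discriminant $(M/u)^{12}\Delta$, whence $u\mid M$. But each prime factor of $M$ divides $M^6\Delta$ only to the sixth power, so $u=1$.
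\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}{\rm (i)}]
Let $P$ and $Q$ be the sums \eqref{manin} and \eqref{birch}, which lie in $\fL_E$ by \eqref{period}. If $(k,m)=1$, then $\tau_k=1$ and $\chi(k)=\pm1$. If $(k,m)>1$, then $\chi(k)=0$, and $\tau_k$ is even because $(k,m)$ is square-free. So $\tau_k\equiv\chi(k)\bmod 2$ for every $k$, and hence
$$
P\equiv Q \bmod 2\fL_E.
$$
Now $P=\alpha_m\Omega_E^+$ is a real element of $\fL_E$, and, by Lemma \ref{lattice}, $Q/\sqrt M=\beta_M\Omega^+_{E^{(M)}}$ is a real element of $\fL_{E^{(M)}}$. Therefore $\alpha_m$ and $\beta_M$ are integers, and
\[
2\mid\alpha_m\iff P\in2\fL_E\iff Q\in2\fL_E\iff Q/\sqrt M\in2\fL_{E^{(M)}}\iff 2\mid\beta_M. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $q$ be a prime factor of $M$. If $N_q$ were even, the $2$-division polynomial would have a root modulo $q$. This root would be simple, as $q\nmid 2\Delta$, and so would lift to $\BQ_q$, which is impossible since $q$ is inert in $F$. Thus $N_q$ is odd, and so is $a_q$. It follows that
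\begin{equation}\label{odd}
a_m-\sigma(m)=\prod_{q\mid m}a_q-\prod_{q\mid m}(q+1)\quad\text{is odd}.
\end{equation}
Hence $\alpha_m$ is odd, and so $\beta_M=\nu\La(E^{(M)},1)$ is odd by Theorem \ref{cong}(i). Kolyvagin's theorem gives the rest.
\end{proof}

For positive discriminant, we gain one more power of $2$ by pairing $k$ with $m-k$, as in \cite{Zhai}.

\begin{proof}[Proof of Theorem \ref{cong}{\rm (ii)}]
When $\Delta>0$, the lattice $\fL_E$ is generated by $\Omega_E^+$ and a purely imaginary period \cite[Chapter 2]{Cremona}. So the real part of $\lambda_k$ is $s_k\Omega_E^+$ with $s_k\in\BZ$. We have $\lambda_0=0$, and for $0<k<m$ we have $\tau_{m-k}=\tau_k$ and $\lambda_{m-k}=\overline{\lambda_k}$, the latter because $f(1-x+iy)=\overline{f(x+iy)}$. Thus \eqref{manin} gives
$$
\alpha_m=2\sum_{0<k<m/2}\tau_ks_k.
$$
In particular $\alpha_m$ is even, and so is $\beta_M$ by (i). If $M>0$, then $\chi(m-k)=\chi(k)$, and $\sqrt M\,\Omega^+_{E^{(M)}}=\pm\Omega_E^+$ by Lemma \ref{lattice}. Thus \eqref{birch} gives
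$$
\beta_M=\pm2\sum_{0<k<m/2}\chi(k)s_k.
$$
Since $\tau_k\equiv\pm\chi(k)\bmod 2$, we obtain $\alpha_m\equiv\beta_M\bmod 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
The proof of \eqref{odd} used only that the prime factors of $M$ are inert in $F$. So now $\alpha_m\equiv2\bmod4$, and Theorem \ref{cong}(ii) gives $\beta_M\equiv2\bmod 4$. Again Kolyvagin's theorem gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tors}]
For a prime $q\mid M$ we have $\alpha_q=-\nu N_q\La(E,1)$, so $\ord_2(\alpha_q)=e_q$. Theorem \ref{cong} then gives (i) and (ii), and it gives (iii) when $\Delta>0$ or $m$ is prime. In the remaining case, write $m=qn$ with $q$ prime and $n>1$. Then
$$
\alpha_m=(q+1)\alpha_n+a_n\alpha_q,
$$
where $\alpha_n$ and $\alpha_q$ are integers by Theorem \ref{cong}(i). A rational point of order $2$ keeps its order modulo each prime $p\mid n$, so $N_p$ and $a_p$ are even. Thus $a_n$ is even, and hence so are $\alpha_m$ and $\beta_M$.
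\end{proof}

\section{2-Selmer groups}

Identify the Galois modules $E[2]$ and $E^{(M)}[2]$. The groups $\Sel_2(E)$ and $\Sel_2(E^{(M)})$ are then subgroups of $H^1(\BQ,E[2])$, defined at each place $v$ by the images of $E(\BQ_v)/2E(\BQ_v)$ and $E^{(M)}(\BQ_v)/2E^{(M)}(\BQ_v)$ under the Kummer maps. We quote the following part of \cite[Lemma 2.10]{MR}.

\begin{lem}[Mazur--Rubin]\label{MRlem}
If $p$ is a prime of good reduction for $E$ which is unramified in $\BQ(\sqrt M)$, then the two Kummer images in $H^1(\BQ_p,E[2])$ coincide.
\end{lem}

\begin{proof}[Proof of Corollary \ref{bsd}]
Let $A$ be either $E$ or $E^{(M)}$, and let $c_p(A)$ be its Tamagawa factor at $p$. The number of components of $A(\BR)$ is $1$ if $\Delta<0$ and $2$ if $\Delta>0$. By the hypotheses and Theorems \ref{neg} and \ref{pos}, this number has the same $2$-adic valuation as $\La(A,1)$. Moreover $\Sha(A)$ is finite, and $A(\BQ)$ is finite of odd order. The $2$-part of the conjecture for $A$ therefore says that $\#\Sha(A)\prod_pc_p(A)$ is odd, or equivalently that $\Sel_2(A)=0$ and every $c_p(A)$ is odd.

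We compare the two curves place by place. If $p\mid C$, they are isomorphic over $\BQ_p$. If $p\nmid MC$, both have $c_p=1$, and Lemma \ref{MRlem} applies. If $p\mid M$, then $p$ is odd and inert in $F$, so $\#\bigl(A(\BQ_p)/2A(\BQ_p)\bigr)=\#A(\BQ_p)[2]=1$. In this case both Kummer images vanish, and $c_p(A)$ is odd, being the order of a finite quotient of the $2$-divisible group $A(\BQ_p)$. At the real place, either $\Delta<0$ and both images vanish, or $M>0$ and the curves are isomorphic over $\BR$. Hence $\Sel_2(E^{(M)})=\Sel_2(E)$ and $c_p(E^{(M)})\equiv c_p(E)\bmod 2$ for all $p$, which proves the corollary.
\end{proof}

\end{document}
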